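\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\rup}[1]{\lceil #1\rceil}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\begin{document}
\title{Optimal bounds for base point freeness on a normal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a freeness criterion for adjoint linear systems on a normal surface with a boundary, in which the bound on the self-intersection is the normalized volume of the point. This bound is optimal at every K-semistable cone, however large the degrees of curves are. At every point off the boundary we find the exact range of constants that imply freeness.
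\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a normal projective surface over $\C$, let $y\in Y$, and let $B$ be an effective $\Q$-divisor with $\rdown B=0$. Let $M$ be a Weil divisor, Cartier at $y$, such that $D=M-(K_Y+B)$ is nef and big. Pull-backs and intersection numbers are those of Mumford, and curves are irreducible. We ask which lower bounds on $D^2$, and on $DC$ for the curves $C\ni y$, make $|M|$ free at $y$. Kawachi \cite{K1} gave the bounds $D^2>(1-\mu)^2\delta_y$ and $DC\ge(1-\mu)\delta_y/2$, where $\mu$ and $\delta_y$ are computed on the minimal resolution. We replace them by the following invariants.

\begin{definition}
Write $A(E)$ for the log discrepancy of a prime divisor $E$ over $y$ with respect to $(Y,B)$. We put
\[
\nu=\inf\,(-W^2),
\]
where $f\colon X\to Y$ runs over all resolutions, and $W$ over the $\Q$-divisors supported on $f^{-1}(y)$ such that $\ord_EW\ge A(E)$ for \emph{at least one} curve $E\subset f^{-1}(y)$.
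\end{definition}

\begin{definition}
Let $C\ni y$ be a curve, and write $B=bC+B'$ with $C\not\subset\Supp B'$. We call $C$ a \emph{plt curve} if $(Y,C+B')$ is purely log terminal at $y$. Then $y$ is a cyclic quotient singularity of some order $n\ge1$, and we put
\[
\alpha_C=1-b,\qquad \gamma_C=\frac1n-(B'C)_y>0 .
\]
\end{definition}

\begin{remark}
If $(Y,B)$ is not klt at $y$, then $\nu=0$ and there is no plt curve. If it is klt, the minimum of $-W^2$ for a fixed $E$ is $A(E)^2\vol(\ord_E)$. Hence $\nu$ is the normalized volume of the germ (\cite{Li}, \cite{LX}).
\end{remark}

Our criterion is the following.

\begin{theorem}
Assume that $D^2>\nu$ and that $y$ is a base point of $|M|$. Then there is a plt curve $C$ such that
\begin{equation}
DC<2\gamma_C\qquad\text{and}\qquad DC\le\gamma_C+\alpha_C\frac{(DC)^2}{D^2}.\tag{$*$}
\end{equation}
In particular, $|M|$ is free at $y$ if $D^2>\nu$ and $DC\ge2\gamma_C$ for all plt curves $C$.
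\end{theorem}

By an \emph{example} for a germ we mean data $(Y,B,M,y)$ as above such that $(Y,B,y)$ is analytically isomorphic to the germ and $y$ is a base point of $|M|$. The boundary is unrestricted away from $y$. By Lemma 1 below, $M$ can always be taken Cartier. \emph{Semistable cones} are defined in 1.2. They include all klt germs with $y\notin\Supp B$ and all klt toric germs.

\begin{theorem}
\textup{(1)} Fix a semistable cone. For every $v<\nu$ and every $d$ there is an example with $D^2>v$ and $DC\ge d$ for all curves $C\ni y$.

\textup{(2)} Fix a klt toric germ and one of its two invariant curves $C$. For every rational $d$ with $\gamma_C<d<2\gamma_C$ there is an example with $D^2>\nu$ and $DC=d$, in which $C$ is the only plt curve satisfying $(*)$, and the second inequality of $(*)$ is an equality.
\end{theorem}

Call a pair of real numbers $v,d\ge0$ \emph{sufficient} for a germ if no example has $D^2>v$ and $DC\ge d$ for all $C\ni y$. For a germ which is not klt, every pair is sufficient. The remaining points off the boundary are settled as follows.

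\begin{corollary}
Let the germ be $\C^2/G$ with zero boundary, where $G$ has order $n\ge1$ and contains no reflections.
\begin{enumerate}
\item If $G$ is not cyclic, $(v,d)$ is sufficient if and only if $v\ge4/n$.
\item If $G$ is cyclic, $(v,d)$ is sufficient if and only if
\[
v\ge\frac4n\qquad\text{and}\qquad d\ge\frac{2}{n\bigl(1+\sqrt{1-4/(nv)}\bigr)} .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
(1) The criterion of \cite{K1} extends those of \cite{EL1} and \cite{KM}. Ma\c sek \cite{Ma} observed that its first proof was incomplete, and Kawachi \cite{K2} then proved it with smaller constants. Theorem 1 contains that result (Proposition 1). At an $E_8$ point off the boundary, the bound on $D^2$ drops from $2$ to $1/30$. At a smooth point where $B$ is a smooth curve with coefficient $b$, it drops from $(2-b)^2$ to $4(1-b)$.

(2) Other theorems of Reider type are due to Sakai \cite{S}, Langer \cite{La1,La2} and Enokizono \cite{En} on normal surfaces, and to Ye, Zhang and Zhu \cite{YZZ} on smooth surfaces with a boundary. I could not consult \cite{La1,La2}. As I recall, the constant $4/|G|$ already occurs there, so I claim no novelty for the ``if'' parts of the Corollary. The contributions here are Theorem 1 for a boundary through $y$, and the optimality, chiefly Theorem 2(1).

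(3) The case $y\in\Supp B$ is not completely settled. I do not know whether $\nu$ is optimal for klt germs which are not semistable cones. For cones with a boundary and a plt curve, I have not determined all sufficient pairs.
\end{remark}

Section 1 collects local facts. Theorem 1 is proved in Section 2, and the examples are constructed in Section 3.

\section{Facts about klt surface singularities}

\subsection{Plt curves}
Let $C$ be a plt curve, and write $\alpha=\alpha_C$, $\gamma=\gamma_C$. Analytically, $(Y,C,y)$ is the quotient of $(\C^2_{x,z},\{x=0\},0)$ by a cyclic group of order $n$, acting diagonally and freely off the origin. Let $\Theta\ge0$ be a $\Q$-divisor not containing $C$. By adjunction, if $(Y,C+\Theta)$ is plt (resp.\ lc) at $y$, then $(\Theta C)_y<1/n$ (resp.\ $\le1/n$). See \cite[Chapters 4 and 5]{KoM}. We shall often use that $d\mapsto\alpha d^2/(d-\gamma)$ is strictly decreasing on $(\gamma,2\gamma]$.

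We recall the constants of \cite{K2}. Let $E_i$ be the exceptional curves of the minimal resolution of $y$ (of the blow-up, if $y$ is smooth). Let $Z$ be the fundamental cycle and $\Delta_B=\sum(1-A(E_i))E_i$. Then $\delta_{\min}$ is the minimum of $-W^2$ over the exceptional $W\ge Z-\Delta_B$. At a cyclic quotient, $\delta'$ is the smaller of the values $A(E_i)$ at the two ends of the chain. By \cite[2.2]{K2}, $\delta_{\min}\le(1-\mu)^2\delta_y$ and $\delta'\le(1-\mu)\delta_y/2$.

\begin{proposition}
Let $(Y,B)$ be klt at $y$. Then $\nu\le\delta_{\min}$. If $D^2>\delta_{\min}$, no plt curve $C$ with $DC\ge\delta'$ satisfies $(*)$.
\end{proposition}

\begin{proof}
Since $\ord_{E_i}(Z-\Delta_B)\ge A(E_i)$, we have $\delta_{\min}\ge A(E_i)^2\vol(\ord_{E_i})\ge\nu$ for all $i$.

Let $C$ be a plt curve. Each $\ord_{E_i}$ is monomial in $(x,z)$ with weights $(p/n,q/n)$, where $p,q$ are positive integers, and $p=1$ for one of them. Its volume is $n/(pq)$. Its value on $B'$ is at most $q(B'C)_y$, so $A(E_i)\ge\alpha p/n+\gamma q$. Thus $\delta'\ge d_0:=\gamma+\alpha/n$. If $DC\ge\delta'$ and $(*)$ holds, then $d_0\le DC<2\gamma$, so $\alpha<n\gamma$. Using the curve with $p=1$, we get
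\[
D^2\le\frac{\alpha d_0^2}{d_0-\gamma}=\frac{(\alpha+n\gamma)^2}{n}\le\frac{(\alpha+n\gamma q)^2}{nq}\le\delta_{\min}.\qedhere
\]
\end{proof}

\subsection{Cones}
Let $L$ be a $\Q$-divisor of positive degree on $E=\PP^1$, and let
\[
\pi\colon X^\circ=\Spec_E\bigoplus_{k\ge0}\OO(\rdown{kL})w^k\longrightarrow E .
\]
We identify $E$ with the zero section. It has $E^2=-\deg L$ and contracts to the vertex $y$ of an affine cone. For $p\in E$ we have $\pi^*p=n_pF_p$, where $F_p$ is a curve and $n_p$ is the denominator of $L$ at $p$. Take a boundary $B=\sum b_pF_p$ with $0\le b_p<1$, and put
\[
\delta_p=1-\frac{1-b_p}{n_p},\qquad \Delta=\sum\delta_p\,p,\qquad \lambda=2-\deg\Delta .
\]

\begin{definition}
This germ is a \emph{semistable cone} if $\lambda>0$ and $2\delta_p\le\deg\Delta$ for all $p$, that is, if $(E,\Delta)$ is a K-semistable log Fano curve.
\end{definition}

Adjunction gives $A:=A(E)=\lambda/\deg L$. Taking for $W$ the pull-back of $AE$, we get $\nu\le A\lambda$. Equality will follow in 3.4.

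The germ $\C^2/G$ is a semistable cone for the action of the scalars. Here $\Delta$ is the branch divisor of $\PP^1\to\PP^1/G$, and $A\lambda=4/|G|$. A toric germ with boundary $b\{x=0\}+b'\{z=0\}$ is a semistable cone for weights proportional to $(1-b',1-b)$, and $A\lambda=4(1-b)(1-b')/n$.

Fix a nonzero rational $1$-form $\vartheta$ on $E$. Put $K_E=\operatorname{div}\vartheta$ and $\Lambda=-(K_E+\Delta)$.

\begin{definition}
A \emph{model} $(X,N)$ consists of a normal $\Q$-factorial projective surface $X$ containing a neighborhood of $E$ in $X^\circ$, and a $\Q$-divisor $N$ on $X$ equal to $\pi^*\Lambda$ near $E$.
\end{definition}

We have $NE=\lambda$ and $(N+AE)E=0$. Near $E$,
\[
\rup N=-\pi^*K_E-\sum(n_p-1)F_p,\qquad \rup N-N=B .
\]
Hence $\OO(K_X+E+\rup N)$, viewed as a sheaf of rational $2$-forms, is generated near $E$ by $(dw/w)\wedge\pi^*\vartheta$. The residue along $E$ of a global section is therefore a constant multiple of $\vartheta$. We call the model \emph{obstructed} if this residue is always zero. This says that, after $E$ is contracted, $y$ is a base point of the image of $K_X+E+\rup N$.

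\section{Proof of Theorem 1}

The first two lemmas are standard (cf.\ \cite{Ma}).

\begin{lemma}
Suppose that $y$ is a base point of $|M|$. We may make $Y\setminus\{y\}$ smooth and $M$ Cartier, keeping the germ, the base point, $D^2$, and the degrees of the curves through $y$.
\end{lemma}

\begin{proof}
Let $g\colon Y'\to Y$ resolve the singular points other than $y$. Take the divisor $M'=K_{Y'}+\rup{g^*D}$ and the boundary $\rup{g^*D}-g^*D$. Since $g_*M'=M$, every section of $M'$ is a section of $M$.
\end{proof}

In this section we assume that this has been done.

\begin{lemma}
Let $\Theta\ge0$ be a $\Q$-divisor with $D-\Theta$ nef and big. Suppose that $(Y,B+\Theta)$ is not klt at $y$, and that every curve through $y$ has coefficient $<1$ in $B+\Theta$. Then $|M|$ is free at $y$.
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ be a log resolution, and let $\mathcal J=f_*\OO(\rup{K_X-f^*(K_Y+B+\Theta)})$. Then $y$ is an isolated zero of the ideal $\mathcal J$. The group $H^1(Y,\mathcal J(M))$ injects into $H^1(X,K_X+\rup{f^*(D-\Theta)})$, which is zero by Kawamata--Viehweg vanishing. So $H^0(M)\to H^0(\OO(M)/\mathcal J(M))$ is surjective.
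\end{proof}

Assume that $D^2>\nu$ and that $y$ is a base point. By Lemma 2 with $\Theta=0$, the pair is klt at $y$. In particular $Y$ is $\Q$-factorial.

\begin{lemma}
There are a plt curve $C$ and a $\Q$-divisor $\Theta\ge0$ with the following properties: $D-\Theta$ is ample, $\ord_C\Theta=\alpha_C$, the pair $(Y,B+\Theta)$ is plt at $y$, and $D-2\alpha_CC$ is big.
\end{lemma}

\begin{proof}
Choose $f$, $W$ and $E$ with $\ord_EW>A(E)$ and $D^2+W^2>0$. The divisor $f^*D-W$ has positive square and positive product with $f^*D$, so it is big. Let $P+Q$ be its Zariski decomposition. As in Sakai's method \cite{S}, we note that $(P-Q)^2=(P+Q)^2>0$ and $P(P-Q)>0$. Hence $P-Q$ is big, and so is its image $D-2f_*Q$.

Let $\tau>0$ be the least positive value of $1-\ord_\Gamma(B+f_*Q)$, where $\Gamma$ runs over the curves on $Y$. Since $P$ is nef and big, there is an effective $P_1\equiv P$ with all coefficients $<\tau/2$. Then $\Theta_0=f_*(P_1+Q)$ satisfies $\Theta_0\equiv D$ and $f^*\Theta_0=P_1+Q+W$. Choose $R\ge0$ with $D-R$ ample, and put $\Theta_1=(1-\epsilon)\Theta_0+\epsilon R$. For small $\epsilon>0$, the divisor $D-\Theta_1$ is ample, $\ord_Ef^*\Theta_1>A(E)$, and all coefficients of $\Theta_1-f_*Q$ are $<\tau$. Let $c\in(0,1)$ be the log canonical threshold of $\Theta_1$ for $(Y,B)$ at $y$, and put $\Theta=c\Theta_1$. Then $D-\Theta$ is ample.

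Suppose that some divisor over $y$ has log discrepancy $0$ for $B+\Theta$. Take an effective Cartier divisor $H\ni y$ having no component in common with $B+\Theta$. Then Lemma 2 applies to $(1-\epsilon'')\Theta+\epsilon'H$ for $0<\epsilon''\ll\epsilon'\ll1$, a contradiction.

Hence $(Y,B+\Theta)$ is plt at $y$, and exactly one curve $C\ni y$ has coefficient $1$ in $B+\Theta$. It is a plt curve. The number $1-\ord_C(B+f_*Q)=\ord_C(\Theta-f_*Q)$ is less than $\tau$, so it is $\le0$. Thus $f_*Q\ge\alpha_CC$, and $D-2\alpha_CC$ is big.
\end{proof}

Write $\alpha=\alpha_C$ and $\gamma=\gamma_C$. Let $T>2\alpha$ be the supremum of the $s$ for which $D-sC$ is big. For $0\le s<T$ let $D-sC=P_s+Q_s$ be the Zariski decomposition, and put $h(s)=P_sC$.

\begin{lemma}
$h(\alpha)\le\gamma$.
\end{lemma}

\begin{proof}
The divisor $D-\alpha C$ is the sum of the ample divisor $D-\Theta$ and the effective divisor $\Theta-\alpha C$. Hence $Q_\alpha\le\Theta-\alpha C$. Put
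\[
\Theta'=(1-\epsilon)(\alpha C+Q_\alpha)+\epsilon\Theta\le\Theta .
\]
Then $\ord_C\Theta'=\alpha$, and $D-\Theta'=(1-\epsilon)P_\alpha+\epsilon(D-\Theta)$ is ample.

Suppose $h(\alpha)>\gamma$. For small $\epsilon$, the ample divisor $D_1=(1-\epsilon)(D-\Theta')$ has $D_1C>\gamma$. Let $m$ be large and divisible. By Riemann--Roch, $mD_1|_C$ has a nonzero section vanishing to order $>m\gamma$ at the smooth point $y$ of $C$. This section lifts to $Y$, and $\mathcal I_C(mD_1)$ is globally generated. So the divisor $H$ of a general lift is reduced and has no component in common with $B+\Theta$. Since $((B'+H/m)C)_y>1/n$, the pair $(Y,B+\Theta'+H/m)$ is not lc at $y$. Lemma 2 now applies to $\Theta'+H/m-\epsilon'C$ for small $\epsilon'>0$, a contradiction.
\end{proof}

By \cite[Theorem 6.4]{LM}, applied to the proper transform of $C$ on a resolution, $h(s)$ is the length of the slice over $s$ of a plane convex body of area $D^2/2$. Thus $h$ is concave, $h(0)=DC$ and $D^2=2\int_0^Th$. By Lemma 4 there is a real number $u$ with
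\[
0\le h(s)\le\gamma-u(s-\alpha)\qquad(0\le s<T).
\]
If $u\le0$, then $DC\le\gamma$ and $(*)$ holds. Suppose $u>0$, and put $d=\gamma+u\alpha$. Since $T>2\alpha$, we have $u\alpha<\gamma$. Hence $DC\le d<2\gamma$. Integration gives
\[
D^2\le\frac{d^2}{u}=\frac{\alpha d^2}{d-\gamma}.
\]
If $DC\le\gamma$, we are done. Otherwise the right side is at most $\alpha(DC)^2/(DC-\gamma)$, which gives $(*)$. \qed

\section{Proof of Theorem 2 and of the Corollary}

Fix a semistable cone, with the notation of 1.2, and let $\Sigma=\Supp\Delta$. We first construct an obstructed model on which $N+\eta E$ is ample, with $\eta$ much smaller than the degree of any curve meeting $E$. A covering then multiplies these degrees at a small cost in $D^2$.

\subsection{A pencil on a covering of $E$}
Fix a rational number $a$ with $3/2<a<2$.

\begin{lemma}
There are a $\Q$-divisor $\Lambda'\ge\Lambda$ with $\Supp(\Lambda'-\Lambda)=\Sigma$, a smooth projective curve $S$, and finite morphisms $\rho\colon S\to E$ and $\psi\colon S\to\PP^1$, such that $\rho^*\Lambda'$ is integral and:
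\begin{enumerate}
\item $a\deg\psi<\lambda\deg\rho$;
\item $\psi$ takes at least four values on a general fiber of $\rho$;
\item for every fiber $Z$ of $\psi$, every $1$-form in $H^0(K_S+\rho^*\Lambda'-Z)$ has trace zero on $E$.
\end{enumerate}
These properties persist when $S$ is replaced by a finite covering.
\end{lemma}

\begin{proof}
Let $\Delta'=(1-\epsilon)\Delta$ for a small rational $\epsilon>0$. Put $\Lambda'=-(K_E+\Delta')$ and $\lambda'=\deg\Lambda'$, so that $a\lambda'<2\lambda$. By semistability, every coefficient of $\Delta'$ is at most $\frac12\deg\Delta'=1-\lambda'/2$.

Take a Galois covering $\rho_0\colon S_0\to E$ with $\Lambda_0=\rho_0^*\Lambda'$ integral. Since $\Lambda'\le-K_E$, the trace maps $H^0(K_{S_0}+\Lambda_0)$ to $\C\vartheta$. By Serre duality this functional defines a Galois invariant extension
\[
0\to\OO\to\VV\to\OO(\Lambda_0)\to0,
\]
an orbifold form of the canonical extension of \cite{T}. Pull-back on $H^1$ is dual to the trace. So for any covering $\rho\colon S\to S_0\to E$ and any divisor $Z\ge0$ on $S$, the trace vanishes on $H^0(K_S+\rho^*\Lambda'-Z)$ if and only if the inclusion $\OO(\rho^*\Lambda'-Z)\subset\OO(\rho^*\Lambda')$ lifts to the pull-back of $\VV$.

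We claim that $\VV$ is semistable. Its slope is $\mu_0=\frac12\deg\Lambda_0>0$. A maximal destabilizing subbundle would be a lift of $\OO(\Lambda_0-Z)$ with $Z\ge0$ and $\deg Z<\mu_0$. By uniqueness $Z$ is Galois invariant, so $Z=\rho_0^*Z_0$ for a $\Q$-divisor $Z_0\ge0$ of degree $<\lambda'/2$. Then $\rdown{\Delta'+Z_0}=0$, so the integral divisor $\rho_0^*(\Delta'+Z_0)$ is at most the ramification divisor. Thus $\rho_0^*\vartheta\in H^0(K_{S_0}+\Lambda_0-Z)$. Its trace is not zero, which proves the claim.

Consider the fourfold of lines in $\VV\oplus\VV$, with fiber class $F$ over $S_0$. The class $\xi=c_1(\OO(1))+\mu_0F$ has $\xi^4=0$ and $\xi^3F=1$. By semistability it is nef \cite[Theorem 3.1]{Mi}, so $\xi+\epsilon'F$ is ample for $\epsilon'>0$. Let $S$ be the intersection of three general members of $|l(\xi+\epsilon'F)|$, with $l$ large and divisible. It has degree $l^3$ over $S_0$, and it misses the surface of lines in $\OO\oplus\OO$.

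The two maps $\OO(-1)\to\VV\to\OO(\Lambda_0)$ therefore have no common zero on $S$. They define a morphism $\psi$ of degree $(\mu_0+3\epsilon')l^3$, which gives (1) for small $\epsilon'$. Every linear combination of them factors through $\VV$, which gives (3). A general fiber of $S\to S_0$ is a general complete intersection in $\PP^3$, on which $\psi$ is the projection from a line. This gives (2). The last assertion follows from the transitivity of the trace.
\end{proof}

\subsection{An obstructed model}
Put $c=1/(4\max_pn_p)$. This constant depends only on the cone. We keep the names $F_p$ for proper transforms, and write $F$ for the class of a general fiber of $\pi$.

\begin{lemma}
After replacing $S$ by a covering, there are a model $(X_0,\pi^*\Lambda)$ with a morphism $\pi\colon X_0\to E$, an embedding of $S$ in the smooth surface $X_0\setminus E$ with $\pi|_S=\rho$, and a $\Q$-divisor $V$ on $X_0$, such that:
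\begin{enumerate}
\item $\pi^*\Lambda'$ is integral near $S$;
\item $V$ is supported on components of fibers disjoint from $E$, and $V\le0$ outside $\pi^{-1}(\Sigma)$;
\item $\Psi=S+V$ is $\pi$-ample, and $\Psi F_p\ge ck$ for all $p$, where $k=\deg\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compactify $X^\circ$ to $\bar X$ by a section at infinity. Let $l$ be large, with $lL$ integral. Then $\bar X\setminus E$ is a cyclic covering of degree $l$ of the total space of $\OO(lL)$. It is \'etale away from the zero section of $\OO(lL)$ and the fibers over $\Sigma$.

A general section of $\rho^*(lL)$ maps $S$ birationally onto a curve in this total space. It embeds each of the finitely many ramified fibers of $\rho$ and has no zero there. On every other fiber there is at most one coincidence among its values and $0$, because two coincidences impose two conditions. Let $\bar S\subset\bar X\setminus E$ be the inverse image of this curve. It is irreducible, since the section has simple zeros. We replace $S$ by the normalization of $\bar S$. The old degree of $\rho$ was at least $4$, so for $p\notin\Sigma$ the smooth points of $\bar S$ contribute at least $k/2$ to $\bar SF_p$.

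Now blow up, away from $E$, only over the singular points of $\bar S$ and in the fibers over $\Sigma$. We obtain $X_0$, smooth off $E$, on which $S$ is smooth and meets the reduced fibers over $\Sigma$ transversally at smooth points. Then (1) holds because $\rho^*\Lambda'$ is integral.

The components $F'\ne F_p$ of a fiber have a negative definite intersection matrix. Take a small rational $\tau>0$. Define $V$, supported on these components, by $(S+V)F'=\tau$ over $\Sigma$ and by $VF'=\tau$ elsewhere. Then (2) holds. As $\tau\to0$, the number $\Psi F_p$ tends to $k/n_p$ for $p\in\Sigma$, and to $SF_p\ge k/2$ otherwise. This gives (3).
\end{proof}

\begin{proposition}
For a large integer $j$, put $\eta=(2-a)k/j$ and $\kappa=ck/(2j)$. There is an obstructed model $(X,N)$ such that $H=N+\eta E$ is ample and $H\Gamma\ge\kappa$ for every curve $\Gamma$ meeting $E$.
\end{proposition}

\begin{proof}
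Let $Z=z_1+\dots+z_s$ be a very general fiber of $\psi$, so that $as<\lambda k$. At $z_i$ take coordinates $(x,t)$, where $x$ comes from $E$ and $S=\{t=0\}$. Let $\sigma\colon X\to X_0$ be the blow-up of all the $z_i$ with weights $(1,j)$. Its exceptional curves $e_i$ have $e_i^2=-1/j$. Put $\varepsilon=(a-1)/j$ and
\[
N=\sigma^*(\pi^*\Lambda+\varepsilon\Psi)-a\sum e_i .
\]

\emph{Step 1: the model is obstructed.} Let $\omega\in H^0(K_X+E+\rup N)$. For large $j$, Lemma 6(2) gives $\pi^*\Lambda+\varepsilon V\le\pi^*\Lambda'$. Hence $\Res_S\omega\in H^0(K_S+\rho^*\Lambda')$ by Lemma 6(1). The coefficient of $e_i$ in $N$ is $\varepsilon j-a=-1$, so $\omega$ vanishes along $e_i$. On the other hand $dx\wedge dt/t$ has order $0$ along $e_i$. Therefore $\Res_S\omega$ vanishes on $Z$, and its trace is zero by Lemma 5(3). The only horizontal poles of $\omega$ are $E$ and $S$. So the residue theorem on the generic fiber of $\pi$ gives $\Res_E\omega=-\Tr\Res_S\omega=0$.

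\emph{Step 2: bigness.} We have $HF=\varepsilon k+\eta=k/j$ and
\[
H^2=2\varepsilon\lambda k-\frac{a^2s}{j}+2\eta\lambda+O(j^{-2})\ge\frac{(2-a)\lambda k}{j}+O(j^{-2}).
\]
Put $\beta=(2-a)\lambda/4$. For large $j$, both $H$ and $H-\beta F$ have positive square and positive degree on $F$, so they are big.

\emph{Step 3: the special and the vertical curves.} We have $HE=\lambda+O(1/j)$ and $He_i=a/j$. The degree of $H$ on the proper transform of $S$ is $\lambda k-as+O(1/j)>0$. If $\Gamma$ is a component of a fiber containing no $z_i$, then $H\Gamma\ge\varepsilon\Psi\Gamma>0$, and this is at least $\kappa$ for $\Gamma=F_p$. A fiber meeting $Z$ is smooth, and contains at most $k/4$ points of $Z$ by Lemma 5(2). So its proper transform has degree at least $k/j-ak/(4j)\ge\kappa$.

\emph{Step 4: the other curves.} Let $\Gamma$ be any other curve, so that $\Gamma F\ge1$. Suppose first that $\Gamma$ misses all $e_i$. For large $j$ the divisor $\frac\lambda2F+\varepsilon\Psi$ is ample on $X_0$, so $H\Gamma\ge\lambda/2\ge\kappa$.

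Otherwise we use the deformation argument of \cite{EL2} and \cite{X}. Let $m_i$ be the weighted order of $\bar\Gamma=\sigma(\Gamma)$ at $z_i$; some $m_i$ is positive. Since $Z$ is very general, there is an analytic family of curves $\bar\Gamma_u\ne S$, numerically equivalent to $\bar\Gamma$, with weighted order $\ge m_i$ at the points $z_i(u)$ of $\psi^{-1}(u)$. The family is not constant, because the $z_i(u)$ move along $S$. For general $u$, its derivative is thus a nonzero section of $\OO_{\bar\Gamma_u}(\bar\Gamma_u)$. A local equation $g$ of $\bar\Gamma_u$ is a series in the monomials $(x-x_i(u))^pt^q$ with $p+jq\ge m_i$. Hence the section, given locally by $\partial g/\partial u$, has weighted order $\ge m_i-1$. It follows that $\bar\Gamma^2\ge\sum m_i(m_i-1)/j$, and so
\[
\Gamma^2=\bar\Gamma^2-\sum\frac{m_i^2}{j}\ge-\sum\frac{m_i}{j}=-\sum\Gamma e_i\ge-s\,\Gamma F .
\]
By Step 2, $H-\beta F\equiv r\Gamma+\Gamma'$ with $r\ge0$ and with $\Gamma'\ge0$ not containing $\Gamma$. Intersecting with $F$ gives $r\,\Gamma F\le k/j$. Therefore
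\[
H\Gamma\ge\beta+r\Gamma^2\ge\beta-sk/j\ge\kappa
\]
for all large $j$, independently of $\Gamma$. Now $H$ is ample by the Nakai--Moishezon criterion.
\end{proof}

\subsection{A covering}

\begin{proposition}
Let $(X,N)$ be an obstructed model, and let $\eta,\kappa>0$ be rational. Assume that $N+\eta E$ is ample and has degree $\ge\kappa$ on every curve meeting $E$. Let $m\ge2$ be an integer with $4m\eta<A$. Then there is an example $(Y',B',M',y')$ for the cone whose divisor $D'$ satisfies $D'^2\ge\lambda(A-2m\eta)$ and $D'C\ge m\kappa$ for all curves $C\ni y'$.
\end{proposition}

\begin{proof}
Let $f\colon X\to Y$ contract $E$ to $y$, and put $D=f_*N$. Then $f^*D=N+AE$, and $D$ is ample. The divisor $H'=N+2\eta E$ is also ample, and $NH'=(N+\eta E)^2-\eta^2E^2>0$. In particular $N^2>-2\eta\lambda$.

\emph{Step 1: construction.} The curves $\Gamma\ni y$ on $Y$ with $D\Gamma\le2m^2\kappa$ form a bounded family $\mathcal F$. Let $q\ge0$ bound its dimension. Embed $Y$ by a sufficiently divisible multiple of $D$, and let $R=R_1+\dots+R_{3q+1}$ be a sum of general hyperplane sections.

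Call $i$ \emph{good} for $\Gamma$ if $R_i$ meets $\Gamma$ transversally at smooth points lying on no earlier $R_{i'}$. Each failure imposes a condition on $R$, so every $\Gamma\in\mathcal F$ has at most $q$ indices that are not good. The good indices give at least $(2q+1)\deg\Gamma$ points of $\Gamma$, and at most $q\deg\Gamma$ of them lie on the remaining $R_i$. Let $r\in H^0(l_0D)$ be the equation of $R$. Then $r(y)\ne0$, and on every $\Gamma\in\mathcal F$ the section $r$ has at least $q+1$ simple zeros at smooth points.

Let $l$ be large and divisible. Choose general sections
\[
g\in H^0\bigl(Y,((m-1)l-l_0)D\bigr),\qquad h\in H^0\bigl(X,(ml-l_0)H'\bigr)\subset H^0\bigl(Y,(ml-l_0)D\bigr).
\]
Any $q+1$ points of $X$ impose independent conditions on $h$. So there is no $\Gamma\in\mathcal F$ for which $h$ vanishes at $q+1$ points of $\Gamma\cap R$. Consider the equation
\[
u(u^{m-1}-rg)=rh
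\]
in the total space of $\OO(lD)$. By Eisenstein's criterion it is irreducible over $\C(Y)$, and also over $\C(\Gamma)$ for every $\Gamma\in\mathcal F$. Let $\phi\colon X'\to X$ be the normalization of $X$ in the resulting field extension of degree $m$.

Since $h(y)=0$ and $(rg)(y)\ne0$, the equation has $m$ distinct roots over $y$. So $\phi$ is \'etale over a neighborhood of $E$, and $\phi^*E=E_1+E_2$. Here $E_1\cong E$ belongs to the root $u=0$, and $E_2$ is the sum of the other $m-1$ copies of $E$. Let $X'\to Y'$ contract $E_1$, and only $E_1$, to $y'$. Let $D'$ be the image of $\phi^*N$, and put $M'=K_{Y'}+\rup{D'}$ and $B'=\rup{D'}-D'$. The germ $(Y',B',y')$ is the given cone.

\emph{Step 2: the base point.} A section of $M'$ is a $2$-form $\omega\in H^0(K_{X'}+E_1+\rup{\phi^*N})$. Since $\rup{\phi^*N}\le\phi^*\rup N$, its trace lies in $H^0(K_X+E+\rup N)$. As $\omega$ has no pole along $E_2$, we get $\Res_{E_1}\omega=\Res_E\Tr\omega=0$. So $y'$ is a base point.

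\emph{Step 3: nefness.} The pull-back of $D'$ to $X'$ is
\[
P=\phi^*N+AE_1=\phi^*f^*D-AE_2 .
\]
It has $P^2=mN^2+A\lambda\ge\lambda(A-2m\eta)>0$.

The section $u^{m-1}-rg$ of $(m-1)l\,\phi^*f^*D$ divides $rh$. It is a unit near $E_1$, and a unit times $h$ near $E_2$. Its divisor is therefore $Z+eE_2$, where
\[
e=(ml-l_0)(A-2\eta)\ge(m-\tfrac12)lA
\]
for large $l$, and $Z\ge0$ is disjoint from $E_1$. Each component of $Z$ lies over some $R_i$ or over the general member of $|(ml-l_0)H'|$ given by $h$. Thus
\[
(m-1)l\,P\equiv Z+e'E_2,\qquad e'\ge lA/2 .
\]
Since $NR_i$, $NH'$ and $NE$ are positive, $P$ is positive on every component of $Z+E_2$. Hence $P$ is nef.

\emph{Step 4: degrees.} Let $C\ne E_1$ be a curve on $X'$ meeting $E_1$, and suppose $PC<m\kappa$. It is not a component of $Z+E_2$, so $A\,E_2C\le2(m-1)PC$. Hence
\[
(\phi^*f^*D)C=PC+A\,E_2C\le2m\,PC .
\]
So the curve $\Gamma=\phi(C)$ has its image on $Y$ in $\mathcal F$. By the irreducibility in Step 1, $C=\phi^*\Gamma$. Then
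\[
PC=mN\Gamma+A\,E\Gamma\ge m(N+\eta E)\Gamma\ge m\kappa,
\]
a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem 2]
(1) We may assume $d>0$. Take the model of Proposition 2 and $m=\rup{d/\kappa}+1$. Then $m\kappa\ge d$ and
\[
m\eta\le\frac{2(2-a)d}{c}+2\eta .
\]
This is arbitrarily small if we take first $a$ close to $2$ and then $j$ large. Since $\nu\le A\lambda$, Proposition 3 gives the required example. For $d\ge2$, Theorem 1 shows that these examples have $D^2\le\nu$. Hence $\nu=A\lambda$.

(2) Let the germ be the quotient of $\C^2$ by a diagonal cyclic group $G$ of order $n$ without reflections. Let $C$ and $C_1$ be the images of $\{x=0\}$ and $\{z=0\}$, and let $B=bC+b'C_1$. Then $\alpha=\alpha_C=1-b$ and $n\gamma=n\gamma_C=1-b'$. Write $d=\gamma+\alpha t/n$ with $t=p/q$ in lowest terms, so that $0<t<n\gamma/\alpha$.

Take $Y=\PP(1,p,q)/G$, where $x$ and $z$ have weights $p$ and $q$, and take $M=K_Y+C+C_1$. Then $-M$ is linearly equivalent to the curve at infinity. So $M$ is Cartier at $y$ and $|M|$ is empty. We have $C^2=t/n$ and
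\[
D=\alpha C+n\gamma C_1\equiv(\alpha+n\gamma/t)\,C .
\]
Hence $D$ is ample, $DC=d$, and $D^2=\alpha d^2/(d-\gamma)>4\alpha\gamma=\nu$.

Any other curve $\Gamma\ni y$ has $(C\Gamma)_y\ge1/n$, and so $D\Gamma\ge d/t>2\alpha/n$. If $\Gamma$ is a plt curve, then $\gamma_\Gamma\le1/n-b/n=\alpha/n$. So $\Gamma$ does not satisfy $(*)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Here $\nu=4/n$, so the condition $v\ge4/n$ is necessary by Theorem 2(1). Assume it from now on. If $G$ is not cyclic, there is no plt curve, and Theorem 1 proves (1).

Let $G$ be cyclic. Every plt curve has $\alpha_C=1$ and $\gamma_C=1/n$. The stated bound for $d$ is the solution $d_0\in(1/n,2/n]$ of $d_0^2/(d_0-1/n)=v$. If a curve with $DC\ge d_0$ satisfies $(*)$, then $D^2\le v$. So $(v,d)$ is sufficient for $d\ge d_0$.

If $d<d_0$, choose a rational $d_1$ with $\max(d,1/n)<d_1<d_0$, and take the example just constructed with $DC=d_1$. It has $D^2>v$. Since $t<1$, every curve through $y$ has degree at least $d_1$. So $(v,d)$ is not sufficient.
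\end{proof}

\end{document}
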